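\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathrsfs}

\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\Op}{op}
\def\D{\mathbb D}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\T{\mathbb T}
\def\rhodiff{\mbox{$\triangle\!\!\!\!\ast\,$}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\M{\mathscr M}\def\F{\mathscr F}
\def\cD{\mathcal D}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cN{\mathcal N}
\def\one{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the exact smoothness of multipliers\\ on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\footnote{Keywords: multipliers, compact Lie groups, difference
operators, weak type estimates}
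In this note we determine how much smoothness is needed in the
H\"ormander--Mikhlin theorem on a compact Lie group of dimension $n$.
Smoothness of the matrix symbol is measured by a modulus $\omega$. For $1<p<2$,
it guarantees boundedness on $L^p$ if and only if
$r^{n(1/p-1/2)}\omega(r)\in L^p((1,\infty),\d r/r)$. For the weak type $(1,1)$
we give a condition which is sufficient, and is also necessary when
$r^{n/2}\omega(r)$ is monotone. The modulus
$r^{-n/2}(\log r)^{-1/2}(\log\log r)^{-\beta}$ suffices precisely when
$\beta\ge 3/2$. The multiplier theorems of Ruzhansky--Wirth and of Fischer
follow as special cases.
\end{abstract}

{\bf 1. Introduction.}

Throughout, $G$ is a compact connected Lie group of dimension $n\ge1$, equipped
with its normalised Haar measure and a bi-invariant metric. We write $1$ for the
identity and $\widehat G$ for the unitary dual. The Fourier transform and its
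inverse are
\[
 \F\phi(\xi)=\widehat\phi(\xi)=\int_G\phi(x)\xi(x)^*\d x,\qquad
 \phi(x)=\sum\nolimits_{[\xi]\in\widehat G}d_\xi\trace(\xi(x)\widehat\phi(\xi)).
\]
The Laplacian $\mathscr L$ acts on the coefficients of $\xi$ by
$-\lambda_\xi^2$. We put $\Lambda=(-\mathscr L)^{1/2}$ and
$\jp\xi=\max\{1,\lambda_\xi\}$. For matrix-valued sequences we use the norms
\[
 \|\sigma\|_{\ell^q}=\Big(\sum\nolimits_{[\xi]}d_\xi\trace|\sigma(\xi)|^q\Big)^{1/q},
 \qquad \|\sigma\|_{\ell^\infty}=\sup\nolimits_{[\xi]}\|\sigma(\xi)\|_{op}.
\]
We shall need Weyl's bound $\sum_{\jp\xi\le R}d_\xi^2\lesssim R^n$ and the
Hausdorff--Young inequality $\|\widehat\phi\|_{\ell^{u'}}\le\|\phi\|_u$,
$1\le u\le2$, see \cite{Ku}. A symbol $\sigma\in\ell^\infty$ defines the
left-invariant, $L^2$-bounded operator $A=\Op(\sigma)$ by
$\widehat{A\phi}=\sigma\widehat\phi$. Its kernel is $\F^{-1}\sigma$.

Following Ruzhansky and Wirth \cite{RW13,RW15}, we differentiate a symbol by
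multiplying its kernel by a function that vanishes at $1$. Fix a finite family
$\Delta_0\subset\widehat G$ whose direct sum is faithful, and let
\[
 \rho^2(x)=c\sum\nolimits_{[\xi]\in\Delta_0}(d_\xi-\mathrm{Re}\trace\xi(x)),
 \qquad \rhodiff^{s/2}\sigma=\F(\rho^s\F^{-1}\sigma),\quad s>0,
\]
where $c>0$ is such that $\rho\le1$. The function $\rho$ is comparable to the
distance from $1$. (The product $\rho^s\F^{-1}\sigma$ makes sense because
$\F\rho^s\in\ell^1$, see Section~3.) The main theorem of \cite{RW13} gives the
weak type $(1,1)$, and hence $L^p$-boundedness for $1<p<\infty$, under the
condition
$\|\rhodiff^{\varkappa/2}\sigma(\xi)\|_{op}\lesssim\jp\xi^{-\varkappa}$ together
with the analogous bounds on the differences of orders $0,\dots,\varkappa-1$.
Here $\varkappa$ is the least even integer exceeding $n/2$. Fischer \cite{Fi}
lowered the order to any real $s>n/2$, in an $\ell^2$ form of the condition, and
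showed that the number $n/2$ is sharp. Our subject is the critical order itself,
both for the weak type and for each single $p$.

For this we need a finer scale of conditions. Let $\chi$ be smooth and
non-increasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and let $\psi(r)=\chi(r)-\chi(2r)$. For $0<t\le1$ define the
difference operator
\[
 \D_t\sigma=\F\big(\psi(\rho/t)\,\F^{-1}\sigma\big),
\]
which plays the role of a difference with step $1/t$. By a {\em modulus} we mean
a non-increasing function $\omega:[0,\infty)\to(0,\infty)$ with
$\omega(r)\le C\omega(2r+1)$. For some $N_0$ it then satisfies
\begin{equation}\label{eq:doubling}
 \omega(r)\lesssim\Big(\frac{1+r'}{1+r}\Big)^{N_0}\omega(r'),\qquad 0\le r\le r'.
\end{equation}
The Mikhlin class $\M^\omega_\infty$ consists of all $\sigma\in\ell^\infty$ with
\begin{equation}\label{eq:class}
 \|\D_t\sigma(\xi)\|_{op}\le C\omega(t\jp\xi),\qquad 0<t\le1,\ [\xi]\in\widehat G.
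\end{equation}
For $2\le q<\infty$, the larger H\"ormander class $\M^\omega_q$ consists of all
$\sigma\in\ell^\infty$ with
\[
 \|\one_{\{R\le\jp\xi<2R\}}\D_t\sigma\|_{\ell^q}\le CR^{n/q}\omega(tR),
 \qquad 0<t\le1\le R.
\]
Smoothness of order $s$ corresponds to $\omega_s(r)=(1+r)^{-s}$. Since
$\rho(x^{-1})=\rho(x)$, these classes are closed under taking adjoints.

\bigskip
{\bf 2. Main results.}

The first theorem concerns the weak type $(1,1)$.

\begin{theorem}\label{thm:weak}
Let $\omega$ be a modulus and $2<q\le\infty$. If
\begin{equation}\label{eq:W}
 \sup_{R\ge100}\ (\log\log R)^2\int_R^\infty r^n\omega(r)^2\,\frac{\d r}{r}<\infty,
\end{equation}
then for every $\sigma\in\M^\omega_q$ the operator $\Op(\sigma)$ is of weak type
$(1,1)$ and bounded on $L^p(G)$ for all $1<p<\infty$. Conversely, if
$r^{n/2}\omega(r)$ is monotone for large $r$ and \eqref{eq:W} fails, then there
is a $\sigma\in\M^\omega_\infty$ for which $\Op(\sigma)$ is not of weak type
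$(1,1)$.
\end{theorem}

For a single exponent $p$ the criterion has a different form, and it holds for
all moduli.

\begin{theorem}\label{thm:Lp}
Let $\omega$ be a modulus, $1<p<2$, $\kappa=\frac1p-\frac12$ and
$1/\kappa<q\le\infty$. The operators $\Op(\sigma)$, $\sigma\in\M^\omega_q$, are
all bounded on $L^p(G)$, or equivalently on $L^{p'}(G)$, if and only if
\begin{equation}\label{eq:P}
 \int_1^\infty\big(r^{n\kappa}\omega(r)\big)^p\,\frac{\d r}{r}<\infty.
\end{equation}
\end{theorem}

Both criteria depend on $G$ only through its dimension. Among the moduli which
for large $r$ are equal to
\begin{equation}\label{eq:examples}
 r^{-n/2}(\log r)^{-1/2}(\log\log r)^{-\beta}
 \qquad\text{and}\qquad r^{-n\kappa}(\log r)^{-\beta},
\end{equation}
the first guarantees the weak type $(1,1)$ exactly when $\beta\ge3/2$, and the
second guarantees $L^p$-boundedness exactly when $\beta>1/p$.

We now return to conditions in terms of $\rhodiff$. Put
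$\eta_0(\xi)=\chi(\lambda_\xi)$ and $\eta_j(\xi)=\psi(2^{-j}\lambda_\xi)$ for
$j\ge1$.

\begin{corollary}\label{cor}
Let $\sigma\in\ell^\infty$ and $s>0$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $\|\rhodiff^{s/2}\sigma(\xi)\|_{op}\le C\jp\xi^{-s}$ for all
$[\xi]\in\widehat G$;
\item[\rm(b)] $\|\rhodiff^{s/2}(\eta_j\sigma)\|_{\ell^q}\le C2^{j(n/q-s)}$ for
all $j\ge0$, where $2\le q\le\infty$ and $q>n/s$.
\end{itemize}
Then $\Op(\sigma)$ is bounded on $L^p(G)$ whenever $1<p<\infty$ and
$|\frac1p-\frac12|<\frac sn$. If $s>n/2$, it is of weak type $(1,1)$.
\end{corollary}

Case (a) with $s=\varkappa$ contains the theorem of \cite{RW13}, and shows that
its assumptions on the differences of orders $1,\dots,\varkappa-1$ can be
omitted. Case (b) with $q=2$ is the weighted $L^2$ condition on the dyadic
pieces of the kernel in Fischer's theorem.

On the torus, \eqref{eq:class} can be checked with ordinary differences. Suppose
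that $\sigma$ is bounded on $\Z^n$ and
\[
 |\sigma(k+h)-2\sigma(k)+\sigma(k-h)|\le C\omega(|k|/|h|),\qquad k,h\in\Z^n,\ h\ne0.
\]
The function $\psi(\rho/t)$ is even and vanishes at the origin. Hence
$\D_t\sigma(k)$ is a linear combination of these second differences, with
coefficients $O(t^n(1+t|h|)^{-N})$ for every $N$, and \eqref{eq:class} follows
from \eqref{eq:doubling}. For example, a bounded symbol on $\Z^3$ defines an
operator of weak type $(1,1)$ on $\T^3$ if, whenever $r=|k|/|h|\ge100$,
\[
 |\sigma(k+h)-2\sigma(k)+\sigma(k-h)|\le Cr^{-3/2}(\log r)^{-1/2}(\log\log r)^{-3/2}.
\]

\bigskip
{\bf 3. Decomposition of a multiplier.}

A {\em $t$-bump}, $0<t\le1$, is a function $\phi$ supported within distance $Ct$
of $1$ such that $|X^\alpha\phi|\le C_\alpha t^{-|\alpha|}$ for all
left-invariant derivatives, with constants independent of $t$. Examples are
$\chi(\rho/t)$ and $(\rho/t)^s\psi(\rho/t)$, $s\in\R$.

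\begin{lemma}\label{lem:mult}
If $\widehat\phi\in\ell^1$ and $\widehat h\in\ell^\infty$, then
\begin{equation}\label{eq:product}
 \|\widehat{\phi h}(\xi)\|_{op}\le\sum\nolimits_{[\zeta]}d_\zeta
 \trace|\widehat\phi(\zeta)|\
 \max\{\|\widehat h(\xi')\|_{op}:|\lambda_{\xi'}-\lambda_\xi|\le\lambda_\zeta\}.
\end{equation}
If $\phi$ is a $t$-bump, then for every $N$
\begin{equation}\label{eq:bump}
 \sum\nolimits_{[\zeta]}d_\zeta\trace|\widehat\phi(\zeta)|\,(1+t\jp\zeta)^N\le C_N.
\end{equation}
Consequently, multiplication of $h$ by a $t$-bump preserves, up to a constant,
each of the bounds $\|\widehat h\|_{\ell^q}\le1$, $2\le q\le\infty$, and
$\|\widehat h(\xi)\|_{op}\le\omega(t\jp\xi)$.
\end{lemma}

{\em Proof.} By the singular value decomposition,
$\trace(\zeta(x)\widehat\phi(\zeta))$ is a combination of functions
$(\zeta(x)v,w)$ with unit vectors $v,w$, whose coefficients are non-negative and
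sum to $\trace|\widehat\phi(\zeta)|$. The Fourier transform of
$(\zeta(\cdot)v,w)h$ at $\xi$ is a compression of
$\widehat h(\bar\zeta\otimes\xi)$. Let $X_1,\dots,X_n$ be an orthonormal basis
of the Lie algebra, and let $z$ be a unit vector in an irreducible component
$\xi'$ of $\bar\zeta\otimes\xi$. Then
$\lambda_{\xi'}=(\sum_a\|(\bar\zeta\otimes\xi)(X_a)z\|^2)^{1/2}$, so the triangle
inequality gives $|\lambda_{\xi'}-\lambda_\xi|\le\lambda_\zeta$. This proves
\eqref{eq:product}.

By the Cauchy--Schwarz inequality and Plancherel's identity, the sum in
\eqref{eq:bump} is at most a constant times
\[
 \Big(\sum d_\zeta^2(1+t\jp\zeta)^{-2n}\Big)^{1/2}\|(1+t\Lambda)^{N+n}\phi\|_2
 \lesssim t^{-n/2}t^{n/2}.
\]
The last assertions follow by interpolation between $q=2$ and $q=\infty$, and
from \eqref{eq:doubling}, respectively. \qed

In particular, $\rho^s=\sum_{i\ge0}\rho^s\psi(2^i\rho)$ shows that
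$\F\rho^s\in\ell^1$ and that
\begin{equation}\label{eq:rhos}
 \|\F(\rho^s\chi(\rho/t))\|_{\ell^1}\lesssim t^s,\qquad s,t>0.
\end{equation}

Let $N$ be a large integer. Fix an even real function $\Phi$ on $\R$ with
$\widehat\Phi\in C_c^\infty(\R)$ and $\Phi(\lambda)=1+O(\lambda^{6N})$ at $0$. We
recall a consequence of finite propagation speed \cite{CGT}: if $\phi$ is even
and $\widehat\phi\in C_c^\infty(\R)$, then the kernel of $\phi(t\Lambda)$ is
supported within distance $Ct$ of $1$. Estimating its Fourier series termwise by
Weyl's bound, we see that this kernel is $t^{-n}$ times a $t$-bump.

\begin{lemma}\label{lem:dec}
Let $\sigma\in\M^\omega_q$, $2<q\le\infty$, and $\frac1u=\frac12+\frac1q$. There
are left-invariant operators $U_j$, $V_j$, $T_{j,l}$, $0\le l\le j$, with the
following properties.
\begin{itemize}
\item[\rm(i)] The operators $A_J=\sum_{j\le J}\sum_lU_jT_{j,l}V_j$ are uniformly
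bounded on $L^2$ and converge strongly to $A=\Op(\sigma)$.
\item[\rm(ii)] The kernels of $U_j$ and $V_j$ are $2^{jn}$ times $2^{-j}$-bumps,
$\sum_j\|V_jf\|_2^2\lesssim\|f\|_2^2$, and
\begin{equation}\label{eq:orth}
 \Big\|\sum\nolimits_jU_jF_j\Big\|_p^p\lesssim\sum\nolimits_j\|F_j\|_p^p,
 \qquad 1\le p\le2.
\end{equation}
\item[\rm(iii)] The kernel of $T_{j,l}$ is supported within distance $C2^{l-j}$
of $1$, and
\begin{equation}\label{eq:T}
 \|T_{j,l}f\|_2\lesssim\omega(2^l)2^{jn/q}\|f\|_u.
\end{equation}
\end{itemize}
\end{lemma}

{\em Proof.} Write $\Phi(\lambda)^4-\Phi(2\lambda)^4=\phi_1\phi_2\phi_3$, where
\begin{gather*}
 \phi_1=\lambda^{-4N}(\Phi(\lambda)-\Phi(2\lambda)),\qquad
 \phi_2=\lambda^{2N}(\Phi(\lambda)+\Phi(2\lambda)),\\
 \phi_3=\lambda^{2N}(\Phi(\lambda)^2+\Phi(2\lambda)^2).
\end{gather*}
These functions are even, are $O(\lambda^{2N})$ at $0$, and have Fourier
transforms in $C_c^\infty$. For $j\ge1$ let $U_j,V_j,W_j$ be
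$\phi_1,\phi_2,\phi_3$ evaluated at $2^{-j}\Lambda$. Let $U_0=V_0=\Phi(\Lambda)$
and $W_0=\Phi(\Lambda)^2$. All these operators commute with every multiplier.
Then (ii) holds: \eqref{eq:orth} is clear for $p=1$, follows from the spectral
theorem for $p=2$, and interpolates. Put
\[
 T_{j,0}=W_j\Op\big(\F(\chi(2^j\rho)\F^{-1}\sigma)\big),\qquad
 T_{j,l}=W_j\Op(\D_{2^{l-j}}\sigma),\quad1\le l\le j.
\]
Then $\sum_lT_{j,l}=W_jA$, so $A_J=\Phi(2^{-J}\Lambda)^4A$, which gives (i). The
support property in (iii) is clear. By the inequalities of H\"older and
Hausdorff--Young, the $L^u\to L^2$ norm of a multiplier is at most the $\ell^q$
norm of its symbol. For $l\ge1$ this norm is
\[
 \lesssim\sum\nolimits_{j'\ge0}2^{-2N|j-j'|}2^{j'n/q}\omega(2^{j'-j+l})
 \lesssim2^{jn/q}\omega(2^l)
\]
by \eqref{eq:doubling}. For $l=0$ it is $O(2^{jn/q})$ by Lemma~\ref{lem:mult} and
Weyl's bound. \qed

It therefore suffices to estimate $A_J$ uniformly in $J$. From now on $j\le J$
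is understood.

We shall use Christ's dyadic cubes \cite{Ch90}. Repeating generations if
necessary, we obtain nested partitions $\cD_i$ of $G$ (up to null sets), with
$\cD_i=\{G\}$ for $i\le0$, such that for $i\ge0$ each $Q\in\cD_i$ has diameter
$\lesssim2^{-i}$ and contains a ball of radius $\gtrsim2^{-i}$. A cube is always
considered together with its generation $i$, and inclusion between cubes refers
to the resulting tree. We write $Q^*$ for the $C2^{-i}$-neighbourhood of $Q$,
with a large fixed $C$. Within one generation the sets $Q^*$ have bounded
overlap.

\medskip
{\em Proof of Corollary~\ref{cor}, assuming Theorems~\ref{thm:weak}
and~\ref{thm:Lp}.} Let $k=\F^{-1}\sigma$, and let $\phi$ be the $t$-bump
$(\rho/t)^{-s}\psi(\rho/t)$.

(a) Let $h=\rho^sk$ and $S=\Phi(t\Lambda)$, where $6N\ge s$. If $C$ is large,
the distribution $h'=(I-S)h+S(\chi(\rho/Ct)h)$ agrees with $h$ near the support
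of $\phi$. By the hypothesis, \eqref{eq:product} and \eqref{eq:rhos},
\[
 \|\widehat{h'}(\xi)\|_{op}\lesssim\min\{1,(t\lambda_\xi)^s\}\jp\xi^{-s}
 +(1+t\lambda_\xi)^{-s}t^s\lesssim t^s\omega_s(t\jp\xi).
\]
Since $\psi(\rho/t)k=t^{-s}\phi h'$, Lemma~\ref{lem:mult} shows that
$\sigma\in\M^{\omega_s}_\infty$, and the theorems apply.

(b) We claim that $\sigma\in\M^{\omega_s}_q$. For $tR\le1$ the required bound
follows from Lemma~\ref{lem:mult} and Weyl's bound. Let $tR>1$, and let $k'$ be
the sum of those $k_j=\F^{-1}(\eta_j\sigma)$ with $2^{j+2}\le R$. When
\eqref{eq:product} is applied to $\psi(\rho/t)k'$ at a point with
$\jp\xi\ge R$, only $\lambda_\zeta\ge R/2$ contribute. By \eqref{eq:bump} the
result is $O((tR)^{-s})$. The other $k_j$ contribute to the $\ell^q$ norm at most
\[
 \sum_{2^{j+2}>R}t^{-s}\|\F(\phi\rho^sk_j)\|_{\ell^q}
 \lesssim t^{-s}\sum_{2^{j+2}>R}2^{j(n/q-s)}\lesssim R^{n/q}(tR)^{-s}.
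\]
This proves the claim. As $\|\D_t\sigma\|_{\ell^\infty}\lesssim1$, H\"older's
inequality gives $\sigma\in\M^{\omega_{sq/\tilde q}}_{\tilde q}$ for
$q<\tilde q<\infty$. For the weak type we use $q$ itself if $q>2$, and
$\tilde q$ slightly larger than $2$ otherwise. For $L^p$, with
$\kappa=|\frac1p-\frac12|>0$, we use $q$ itself if $q>1/\kappa$. Otherwise we
take $\tilde q$ slightly larger than $1/\kappa$, so that $sq/\tilde q>n\kappa$.
\qed

\bigskip
{\bf 4. The weak type estimate.}

We prove the first part of Theorem~\ref{thm:weak}. The $L^p$ bounds there follow
from the weak type by interpolation and duality. Put
\[
 a_l=2^{ln/2}\omega(2^l),\qquad I_h=\{l:2^h\le l+1<2^{h+1}\},\qquad
 \alpha_h^2=\sum\nolimits_{l\in I_h}a_l^2 .
\]
Condition \eqref{eq:W} is equivalent to
\begin{equation}\label{eq:tail}
 \sum\nolimits_{h'\ge h}\alpha_{h'}^2\lesssim(1+h)^{-2},\qquad h\ge0.
\end{equation}
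The Cauchy--Schwarz inequality on dyadic ranges of $h$ then gives
$\sum_h\alpha_h<\infty$. Let $\theta=\frac12-\frac1q>0$ and
$\epsilon=\min\{1,n\theta\}$.

\smallskip
{\em Step 1. The Calder\'on--Zygmund decomposition.} By density and homogeneity
it suffices to show that $|\{|A_Jf|>3\}|\lesssim\|f\|_1$ when $f$ is constant on
the cubes of some generation. We may assume $\|f\|_1<1$. Let $\cQ$ be the finite
family of maximal cubes on which the mean of $|f|$ exceeds $1$. As usual,
$f=g+\sum_{Q\in\cQ}b_Q$, where $\|g\|_2^2\lesssim\|f\|_1$, the function $b_Q$ is
supported in $Q$, and
\[
 \int b_Q=0,\qquad\|b_Q\|_1\lesssim|Q|,\qquad\sum\nolimits_{Q\in\cQ}|Q|\le\|f\|_1.
\]
The function $g$ is dealt with by the $L^2$ bound. If $Q\in\cD_k$ and
$j-l\ge k$, then $U_jT_{j,l}V_jb_Q$ is supported in $Q^*$, and these sets have
total measure $\lesssim\|f\|_1$.

We group the remaining terms according to $i=j-l\ge0$ and $m=k-i\ge1$. For
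$R\in\cD_i$ let $\cN=\cN(R,m)$ be the number of cubes of $\cQ\cap\cD_{i+m}$
contained in $R$, and let $b_{R,m}$ be the sum of the corresponding $b_Q$. Only
pairs $(R,m)$ with $\cN\ge1$ are considered. Note that $\cN\lesssim2^{mn}$, and
that $\mu=\mu(R,m)=2^{-(i+m)n}\cN$ is comparable to the total measure of these
cubes. With
\[
 F_{R,m,l}=T_{i+l,l}V_{i+l}b_{R,m},\qquad
 E=\sum\nolimits_{R,m,l}U_{i+l}F_{R,m,l},
\]
it is enough to write $E=E_1+E_2$ with $\|E_1\|_1+\|E_2\|_2^2\lesssim\|f\|_1$.
Both $F_{R,m,l}$ and $U_{i+l}F_{R,m,l}$ are supported in $R^*$.

\smallskip
{\em Step 2. Estimates for one term.} We claim that
\begin{align}
 \|F_{R,m,l}\|_2&\lesssim a_l\,2^{in/2}\mu\,\cN^{-\theta}&&\text{if }l\ge m,
 \label{eq:F1}\\
 \|F_{R,m,l}\|_2&\lesssim a_l\,2^{-\epsilon m}\mu^{1/2}&&\text{for all }l.
 \label{eq:F2}
\end{align}
Write $j=i+l$ and $k=i+m$. If $l\ge m$, then $V_jb_Q$ is supported in $Q^*$ and
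has $L^u$ norm $\lesssim2^{jn\theta}2^{-kn}$. By bounded overlap,
$\|V_jb_{R,m}\|_u\lesssim2^{jn\theta}2^{-kn}\cN^{1-\theta}$, and \eqref{eq:T}
gives \eqref{eq:F1}. This implies \eqref{eq:F2}, because
$2^{in/2}\mu^{1/2}\cN^{-\theta}=2^{-mn/2}\cN^{1/q}\lesssim2^{-mn\theta}$.

If $l<m$, the cancellation of $b_Q$ gives
$|V_jb_Q|\lesssim2^{l-m}2^{jn}|Q|$, with support within distance $C2^{-j}$ of
$Q$. As the cubes $Q$ are disjoint, $V_jb_{R,m}$ has $L^\infty$ norm
$\lesssim2^{l-m}$ and $L^1$ norm $\lesssim2^{l-m}\mu$. Its $L^u$ norm is thus
$\lesssim2^{l-m}\mu^{1/u}\lesssim2^{l-m}\mu^{1/2}2^{-in/q}$. Now \eqref{eq:T}
gives $\|F_{R,m,l}\|_2\lesssim a_l2^{-ln\theta}2^{l-m}\mu^{1/2}$, and
\eqref{eq:F2} follows.

\smallskip
{\em Step 3. The splitting and the $L^1$ part.} Define $\nu=\nu(R,m)$ by
$2^\nu\le\cN<2^{\nu+1}$, so that $0\le\nu\lesssim m$. Let
$\gamma=\gamma(R,m)\in[m,\infty]$ be the supremum of the integers $m'\ge m$ for
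which the ancestor of $R$ in $\cD_{i+m-m'}$ still contains fewer than
$2^{\nu+1}$ cubes of $\cQ\cap\cD_{i+m}$. Thus $\gamma$ measures how isolated the
cubes in $R$ are from the other cubes of their size. We put the terms with
$l\in I_h$ into $E_1$ if $2^h>\epsilon^{-1}2^{\epsilon\gamma(R,m)}$, and into
$E_2$ otherwise.

For the terms in $E_1$ we have $h>\epsilon\gamma$. We also have $l\ge m$, since
$\epsilon^{-1}2^{\epsilon\gamma}\ge\gamma\ge m$. Apply the Cauchy--Schwarz
inequality on $R^*$, then \eqref{eq:orth} with $p=2$, \eqref{eq:F1} and
\eqref{eq:tail}. This shows that the contribution of $(R,m)$ to $\|E_1\|_1$ is
\[
 \lesssim\mu\,\cN^{-\theta}\Big(\sum\nolimits_{h>\epsilon\gamma}\alpha_h^2\Big)^{1/2}
 \lesssim\mu\,2^{-\nu\theta}\gamma^{-1}.
\]
For $Q\in\cQ\cap\cD_k$ let $R_m$ be its ancestor in $\cD_{k-m}$. Then
\[
 \|E_1\|_1\lesssim\sum_{Q\in\cQ}|Q|\sum_{m}\frac{2^{-\theta\nu(R_m,m)}}{\gamma(R_m,m)} .
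\]
For fixed $Q$, all $m$ with a given value of $\nu(R_m,m)$ have the same value of
$\gamma(R_m,m)$, and they lie in $[1,\gamma]$. So the inner sum is at most
$\sum_\nu2^{-\theta\nu}$, and $\|E_1\|_1\lesssim\|f\|_1$.

\smallskip
{\em Step 4. The $L^2$ part.} Fix $m,\nu,h$, and let $H$ be the corresponding
part of $E_2$. Let $\Gamma$ be the least integer with $\Gamma\ge m$ and
$2^h\le\epsilon^{-1}2^{\epsilon\Gamma}$. For $i\ge0$ put
\[
 \cR_i=\{R\in\cD_i:\nu(R,m)=\nu,\ \gamma(R,m)\ge\Gamma\},\qquad
 G_{i,j}=\one_{I_h}(j-i)\sum\nolimits_{R\in\cR_i}F_{R,m,j-i}.
\]
Then $H=\sum_jU_j\sum_iG_{i,j}$, and by \eqref{eq:orth}
\begin{equation}\label{eq:H}
 \|H\|_2^2\lesssim\sum_{0\le i'-i<2^h}\ \sum_{R\in\cR_i}\ \sum_{j:\,j-i\in I_h}
 \|F_{R,m,j-i}\|_2\,\|G_{i',j}\|_{L^2(R^*)} .
\end{equation}
Fix $R\in\cR_i$ and $i'\ge i$. The cubes $R'\in\cR_{i'}$ for which $R'^*$ meets
$R^*$ lie in a ball of radius $\lesssim2^{-i}$. They therefore have
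$\lesssim1+2^{(i'+m-\Gamma-i)n}$ ancestors in $\cD_{i'+m-\Gamma}$. Since
$\gamma(R',m)\ge\Gamma$, each of these ancestors contains fewer than $2^{\nu+1}$
cubes of $\cQ\cap\cD_{i'+m}$. Hence
\[
 \sum\nolimits_{R'}\mu(R',m)\lesssim2^\nu2^{-(i'+m)n}\big(1+2^{(i'+m-\Gamma-i)n}\big)
 \le\mu(R,m)\big(2^{-(i'-i)n}+2^{(m-\Gamma)n}\big).
\]
By \eqref{eq:F2} and bounded overlap,
\[
 \|G_{i',j}\|_{L^2(R^*)}\lesssim\one_{I_h}(j-i')\,a_{j-i'}2^{-\epsilon m}
 \mu(R,m)^{1/2}\big(2^{-(i'-i)n/2}+2^{(m-\Gamma)n/2}\big).
\]
Insert this and \eqref{eq:F2} into \eqref{eq:H}, and use the Cauchy--Schwarz
inequality in $j$. Since $\sum_R\mu(R,m)\lesssim\|f\|_1$ for fixed $m$, we get
\[
 \|H\|_2^2\lesssim\alpha_h^2\,2^{-2\epsilon m}\big(1+2^h2^{(m-\Gamma)n/2}\big)\|f\|_1
 \lesssim\alpha_h^2\,2^{-\epsilon m}\|f\|_1 .
\]
The last step uses $2^h\lesssim2^{\epsilon\Gamma}$, $\epsilon\le n/2$ and
$\Gamma\ge m$. Taking square roots and summing over $h$, over $\nu\lesssim m$ and
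over $m$, we obtain $\|E_2\|_2^2\lesssim\|f\|_1$. \qed

\bigskip
{\bf 5. The $L^p$ estimate.}

The exponent $p$ in \eqref{eq:P} comes from the following inequality on the tree
of cubes.

\begin{lemma}\label{lem:tree}
Let $1<p<u\le2$ and $k\ge0$. Let $c_Q$, $Q\in\cD_k$, and $\beta_0,\dots,\beta_k$
be non-negative numbers. For $R\in\cD_i$, $0\le i\le k$, put
$s_R=(\sum_{Q\subset R}c_Q^u)^{1/u}$. Then, uniformly in $k$,
\[
 \Big\|\sum_{i=0}^k\beta_i2^{in/p}\sum_{R\in\cD_i}s_R\one_R\Big\|_p
 \lesssim\Big(\sum_i\beta_i^p\Big)^{1/p}\Big(\sum_Qc_Q^p\Big)^{1/p}.
\]
\end{lemma}

{\em Proof.} We may assume $\sum\beta_i^p=\sum c_Q^p=1$. For each cube $R$ of
generation less than $k$, choose a child $R_0$ with the largest value of $s$,
and call the other children light. By the concavity of $x^{p/u}$,
\[
 s_R^p\le s_{R_0}^p+\frac pu\sum_{R'\text{ light}}s_{R'}^p,\quad\text{that is,}\quad
 \Big(1-\frac pu\Big)\sum_{R'\text{ light}}s_{R'}^p\le\sum_{R'\text{ child}}s_{R'}^p-s_R^p .
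\]
Let $\mathcal P$ consist of $G\in\cD_0$ and all light cubes. Summing over $R$,
the right-hand sides telescope, and we obtain
$\sum_{P\in\mathcal P}s_P^p\lesssim1$.

Starting from $P\in\mathcal P\cap\cD_i$ and passing repeatedly to the chosen
child, we get a path $P=P_i\supset P_{i+1}\supset\dots\supset P_k$. These paths
partition the tree. So the function to be estimated is at most $\sum_P\Psi_P$,
where
\[
 \Psi_P=s_P\sum\nolimits_{i'\ge i}\beta_{i'}2^{i'n/p}\one_{P_{i'}} .
\]
By Young's inequality for sequences,
\[
 \|\Psi_P\|_p^p\lesssim s_P^p\sum_{i''}\Big(\sum_{i'\le i''}\beta_{i'}2^{-(i''-i')n/p}\Big)^p
 \lesssim s_P^p .
\]
The mean $m_P$ of $\Psi_P$ over $P$ satisfies
$m_P\lesssim s_P2^{in/p}\tilde\beta_i$, where
$\tilde\beta_i=\sum_{i'\ge i}\beta_{i'}2^{-(i'-i)n/p'}$. As $p'>p$, we have
$\sum\tilde\beta_i^{p'}\lesssim1$, and H\"older's inequality gives
\[
 \Big\|\sum_Pm_P\one_P\Big\|_p\lesssim
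 \sum_i\tilde\beta_i\Big(\sum_{P\in\mathcal P\cap\cD_i}s_P^p\Big)^{1/p}\lesssim1 .
\]
Finally, order $\mathcal P$ by increasing generation and put
$\delta_P=\Psi_P-m_P\one_P$. This function is supported in $P$ and has mean zero.
Every earlier $\delta_{P'}$ is constant on $P$, because the path of $P'$ does not
pass through $P$. Repeated use of the elementary inequality
$|x+y|^p\le|x|^p+p|x|^{p-1}y\operatorname{sgn}x+C|y|^p$ therefore gives
$\|\sum\delta_P\|_p^p\lesssim\sum\|\delta_P\|_p^p\lesssim\sum s_P^p\lesssim1$.
\qed

We now prove that \eqref{eq:P} is sufficient in Theorem~\ref{thm:Lp}. In this
section $a_l=2^{ln\kappa}\omega(2^l)$, so that $\sum a_l^p<\infty$. The
assumption $q>1/\kappa$ means that $u>p$.

\smallskip
{\em Step 1. Atoms.} For $f\in L^2$ put $f_j=V_jf$ and
\[
 S^2=\sum\nolimits_j\sum\nolimits_{P\in\cD_j}|P|^{-1}\|f_j\|_{L^2(P)}^2\one_P .
\]
Then $\|S\|_p\lesssim\|f\|_p$. Indeed, $S$ is dominated by the square function
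formed with means over balls of radius $C2^{-j}$. This is the pointwise norm of
a convolution operator with values in a Hilbert space. By
Lemma~\ref{lem:dec}(ii), that operator is $L^2$-bounded and the gradient of its
kernel is $O(\rho^{-n-1})$, so the Calder\'on--Zygmund theorem applies
\cite{CW}. With $\Omega_h=\{S>2^h\}$, $h\in\Z$, we thus have
$\sum_h2^{hp}|\Omega_h|\lesssim\|f\|_p^p$.

Call a cube of generation $\ge0$ {\em $h$-full} if more than half of it lies in
$\Omega_h$. The maximal $h$-full cubes form a disjoint family $\cQ_h$ of total
measure at most $2|\Omega_h|$. For $Q\in\cQ_h$ let $b_{h,Q,j}$ be the sum of
$f_j\one_P$ over those $P\in\cD_j$, $P\subset Q$, which are $h$-full but not
$(h+1)$-full. Then $f_j=\sum_{h,Q}b_{h,Q,j}$, with disjoint supports, and
\begin{equation}\label{eq:atom}
 \sum\nolimits_j\|b_{h,Q,j}\|_2^2\le2\int_{Q\setminus\Omega_{h+1}}S^2\lesssim2^{2h}|Q| .
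\end{equation}
We split $A_Jf=\sum U_jT_{j,l}b_{h,Q,j}$ by comparing $j-l$ with the generation
$k$ of $Q$.

\smallskip
{\em Step 2. The terms with $j-l\ge k$.} Let $H_h$ be their sum for fixed $h$.
It is supported in $\bigcup_{Q\in\cQ_h}Q^*$, a set of measure
$\lesssim|\Omega_h|$. Localising to the cubes of $\cD_{j-l}$ and using
\eqref{eq:T} and H\"older's inequality, we see that the norm of $T_{j,l}$ on
$L^2$ is $\lesssim\omega(2^l)2^{ln/q}$. This is summable in $l$, since
$1/q<\kappa$. So \eqref{eq:orth} and \eqref{eq:atom} give
$\|H_h\|_2^2\lesssim2^{2h}|\Omega_h|$. For $0<\delta<2-p$ we deduce, by the
inequalities of Chebyshev and Cauchy--Schwarz,
\[
 \Big|\Big\{\Big|\sum_hH_h\Big|>2^{h'}\Big\}\Big|\lesssim\sum_{h>h'}|\Omega_h|
 +\sum_{h\le h'}2^{(2-\delta)(h-h')}|\Omega_h| .
\]
Multiplying by $2^{h'p}$ and summing over $h'$ gives
$\|\sum_hH_h\|_p\lesssim\|f\|_p$.

\smallskip
{\em Step 3. The terms with $j-l<k$.} For $\nu\ge0$ let $g_{j,\nu}$ be the sum of
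all $b_{h,Q,j}$ with $Q$ of generation $k=j-\nu$. The terms in question add up to
$\sum_\nu\sum_jU_j\sum_{l>\nu}T_{j,l}g_{j,\nu}$. Fix $j$ and $\nu$, and put
$c_Q=|Q|^\kappa\|g_{j,\nu}\|_{L^2(Q)}$ for $Q\in\cD_k$. By \eqref{eq:atom},
\begin{equation}\label{eq:cQ}
 c_Q^p\lesssim|Q|\sum\nolimits_{h:\,Q\in\cQ_h}2^{hp}.
\end{equation}
For $R\in\cD_i$, $i=j-l<k$, the function $F_R=T_{j,l}(g_{j,\nu}\one_R)$ is
supported in $R^*$. H\"older's inequality on each $Q$ gives
$\|g_{j,\nu}\one_R\|_u\lesssim2^{kn(\kappa-1/q)}s_R$, with $s_R$ as in
Lemma~\ref{lem:tree}. Hence, by \eqref{eq:T},
\[
 |R|^{-1/2}\|F_R\|_2\lesssim2^{-\nu n(\kappa-1/q)}a_{j-i}2^{in/p}s_R .
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $v\in L^{p'}$,
\[
 \Big|\int F_Rv\Big|\lesssim|R|^{-1/2}\|F_R\|_2\int_R(\mathcal M|v|^2)^{1/2},
\]
and $\|(\mathcal M|v|^2)^{1/2}\|_{p'}\lesssim\|v\|_{p'}$ because $p'>2$. By
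duality and Lemma~\ref{lem:tree},
\[
 \Big\|\sum_{l>\nu}T_{j,l}g_{j,\nu}\Big\|_p^p\lesssim
 \Big\|\sum_R|R|^{-1/2}\|F_R\|_2\one_R\Big\|_p^p\lesssim
 2^{-\nu np(\kappa-1/q)}\sum_{Q\in\cD_{j-\nu}}c_Q^p .
\]
Summing over $j$ by \eqref{eq:orth} and \eqref{eq:cQ}, we find that the terms
with a given $\nu$ have $L^p$ norm $\lesssim2^{-\nu n(\kappa-1/q)}\|f\|_p$. This
is summable in $\nu$, so $\|A_Jf\|_p\lesssim\|f\|_p$. The bound on $L^{p'}$
follows by taking adjoints. \qed

\bigskip
{\bf 6. Necessity.}

We construct examples on the Lie algebra, identified with $\R^n$ by an
orthonormal basis, and move them to $G$ with the next lemma.

\begin{lemma}\label{lem:transfer}
Let $\omega$ be a modulus with $\sum_s\omega(2^s)<\infty$. Assume that all
operators with symbols in $\M^\omega_\infty$ are of weak type $(1,1)$,
respectively bounded on $L^p(G)$. Let $K=\sum_{s\ge1,\,j\ge0}H_{s,j}$ be a finite
sum, where $H_{s,j}\in C^\infty(\R^n)$ is supported in $[2^{s-1},2^s]^n$ and, for
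all $N$ and all $j_0\ge0$,
\begin{equation}\label{eq:Hsj}
 |\widehat{H_{s,j}}(\eta)|\le C_Nw_{s,j}(1+2^{-j}|\eta|)^{-N},\qquad
 \sum\nolimits_{j\ge j_0}w_{s,j}\le C\omega(2^{s+j_0}).
\end{equation}
Then convolution with $K$ on $\R^n$ is of weak type $(1,1)$, respectively bounded
on $L^p(\R^n)$, with a bound depending on $K$ only through the constants in
\eqref{eq:Hsj}.
\end{lemma}

{\em Proof.} The class $\M^\omega_\infty$ is a Banach space in its natural norm,
and the symbols for which the operator bound is at most a given number form a
closed subset. By Baire's theorem, the operator bounds are uniform on bounded
subsets of $\M^\omega_\infty$.

For $H\in C_c^\infty(\R^n)$ and small $\delta>0$ define $H^\delta$ on $G$ by
$H^\delta(\exp\delta X)=\delta^{-n}H(X)$ near $1$, and by zero elsewhere. In the
coordinates $X$, as $\delta\to0$, the group law tends to addition, the measure
$\delta^{-n}\d x$ to a constant multiple $c_0$ of Lebesgue measure, and
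$\delta^2\mathscr L$ to the Euclidean Laplacian $\Delta$, all locally uniformly.

Suppose that $H$ is supported in the ball of radius $R$ about $0$. By left
invariance and bounded overlap, the $L^2$ norm of convolution with $H^\delta$ is
at most a constant, depending only on $G$, times its norm on functions supported
within distance $C\delta R$ of $1$. In the coordinates $X$, the integral kernel
of this restriction converges uniformly, on a fixed bounded set, to
$c_0H(X-Y)$. So
$\limsup_{\delta\to0}\|\F H^\delta\|_{\ell^\infty}\lesssim\|\widehat H\|_\infty$.
The same argument applies to $(1-2^{-2j}\delta^2\mathscr L)^NH^\delta$, with
$(1-2^{-2j}\Delta)^NH$ in the limit. Hence, for fixed $N$ and all sufficiently
small $\delta$,
\[
 \|\F H_{s,j}^\delta(\xi)\|_{op}\lesssim w_{s,j}(1+2^{-j}\delta\lambda_\xi)^{-N}.
\]
Let $K_s=\sum_jH_{s,j}$, and let $j_0\ge0$ be least with
$2^{j_0}\ge\delta\lambda_\xi$. Summing over $j\ge j_0$ by \eqref{eq:Hsj} and over
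$j<j_0$ by \eqref{eq:doubling}, we get
\[
 \|\F K_s^\delta(\xi)\|_{op}\lesssim\omega(2^{s+j_0})\le
 \min\{\omega(2^s),\omega(2^s\delta\jp\xi)\}.
\]
The first bound gives $\|\F K^\delta\|_{\ell^\infty}\lesssim1$. The function
$\psi(\rho/t)K_s^\delta$ vanishes unless $2^s\delta$ is comparable to $t$, so the
second bound and Lemma~\ref{lem:mult} give \eqref{eq:class}. Thus $\F K^\delta$
stays in a fixed ball of $\M^\omega_\infty$. For $f\in C_c^\infty(\R^n)$ we have
$\delta^n(f^\delta*K^\delta)(\exp\delta X)\to c_0(f*K)(X)$ uniformly, and the
inequalities on $G$ pass to the limit. \qed

Fix a non-zero $\varphi\in C_c^\infty((\frac12,1)^n)$ and put
$g_j(x)=\varphi(x)\e^{\mathrm i2^j|x|^2}$ for $j\ge0$. The Fourier transform of
$\e^{\mathrm i2^j|x|^2}$ has modulus $C2^{-jn/2}$. Moreover,
$(1-2^{-2j}\Delta)^Ng_j$ has the same form as $g_j$, with an amplitude bounded in
$C_c^\infty$. Therefore
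\begin{equation}\label{eq:chirp}
 |\widehat{g_j}(\eta)|\le C_N2^{-jn/2}(1+2^{-j}|\eta|)^{-N}.
\end{equation}

{\em Necessity in Theorem~\ref{thm:Lp}.} Suppose that \eqref{eq:P} fails while
all operators with symbols in $\M^\omega_\infty$ are bounded on $L^p$. Replacing
$\omega$ by $\min\{\omega,\omega_{n\kappa}\}$, which shrinks the class and still
violates \eqref{eq:P}, we may assume $\sum\omega(2^s)<\infty$. Let
\[
 K=\sum\nolimits_{s=1}^LH_{s,0},\qquad H_{s,0}(x)=\omega(2^s)2^{-sn/2}g_s(2^{-s}x).
\]
By \eqref{eq:chirp}, condition \eqref{eq:Hsj} holds with $w_{s,0}=\omega(2^s)$.
The summands have disjoint supports. So $\|K\|_p^p$ is comparable to
$\sum_{s\le L}(2^{sn\kappa}\omega(2^s))^p$, and $\|\nabla K\|_p\le C\|K\|_p$ with
$C$ independent of $L$. Fix a smooth probability density $f$ supported within
distance $1/(2C)$ of $0$. Then $\|f*K\|_p\ge\frac12\|K\|_p\to\infty$ as
$L\to\infty$, which contradicts Lemma~\ref{lem:transfer}. \qed

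{\em Necessity in Theorem~\ref{thm:weak}.} If $r^{n/2}\omega(r)$ is eventually
non-decreasing, then $\M^\omega_\infty$ contains the class with modulus
$\min\{1,r^{-n/2}\}$, for which \eqref{eq:W} also fails. So it suffices to treat
the non-increasing case. Then $a_l=2^{ln/2}\omega(2^l)$ satisfies
$a_l\lesssim a_{l'}$ for $l\ge l'$. We assume that all operators with symbols in
$\M^\omega_\infty$ are of weak type $(1,1)$, and deduce \eqref{eq:tail}.

\smallskip
{\em Step 1. An example on $\Z^n$.} For an integer $y\ge0$ with binary digits
$y_0,y_1,\dots$, let $\tau(y)=(-1)^{\sum y_by_{b+1}}$. This is the Rudin--Shapiro
sequence, for which
$|\sum_{2^{s-1}\le y<2^s}\tau(y)\e^{\mathrm iy\eta}|\le2^{s/2}$, see \cite{Ru}.
For a vector $y$ let $\tau(y)$ be the product over its coordinates. Directly
from the definition, for vectors with non-negative integer coordinates,
\begin{equation}\label{eq:RS}
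 \tau(x+y)=\tau(x)\tau(y)\qquad\text{if }x\in2^{s+1}\Z^n,\ y\in[0,2^s)^n .
\end{equation}
Let $Y_s=[2^{s-1},2^s)^n\cap\Z^n$ and $\mu_s=2^{-sn}\tau\one_{Y_s}$. Then
$|\widehat{\mu_s}|\le2^{-sn/2}$.

Let $M$ be a large integer. Put $D=2^{Mn}$, $s_d=d(M+1)$, $L=s_D$ and
$B=[0,2^L)^n\cap\Z^n$, and define
\[
 \mu=\sum_{s=1}^L\mu_s,\qquad f=\sum_{d=1}^Df_d,\qquad
 f_d=D^{-1}2^{s_dn}\,\tau\,\one_{B\cap2^{s_d}\Z^n}.
\]
Then $\|f\|_1\le\#B$. We claim that
\begin{equation}\label{eq:claim}
 |\mu*f|\ge2^{-n-2}M\quad\text{on at least half of }B.
\end{equation}
The terms with $s\ge s_d$ are small in $\ell^2(\Z^n)$:
\[
 \Big\|\sum_d\sum_{s\ge s_d}\mu_s*f_d\Big\|_2\le
 \sum_d\sum_{s\ge s_d}2^{-sn/2}D^{-1}2^{s_dn/2}(\#B)^{1/2}\le4(\#B)^{1/2}.
\]
The other terms all have the same sign. Indeed, for $s<s_d$ and $y\in B$,
\eqref{eq:RS} gives
\[
 \mu_s*f_d(y)=\tau(y)D^{-1}2^{(s_d-s)n}\one_{Y_s}(y\bmod2^{s_d}).
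\]
Their sum therefore has absolute value at least $D^{-1}\sum_dX_d$, where
\[
 X_d(y)=\sum\nolimits_{s_d-M\le s<s_d}2^{(s_d-s)n}\one_{Y_s}(y\bmod2^{s_d}).
\]
Regard $y$ as uniformly distributed in $B$. The variable $X_d$ depends only on
the binary digits in positions $s_{d-1},\dots,s_d-1$, so the $X_d$ are
independent. They satisfy $0\le X_d\le D$ and have mean $2^{-n}M$. Thus
$D^{-1}\sum X_d$ has mean $2^{-n}M$ and variance at most $2^{-n}M$. For large
$M$, \eqref{eq:claim} follows from two applications of Chebyshev's inequality.

\smallskip
{\em Step 2. Adding high frequencies.} Fix $J$, and let $c_j=a_{L+j}$ and
$\Theta=(\sum_{j=0}^Jc_j^2)^{1/2}$. Since $|g_j|=|\varphi|$, the Paley--Zygmund
inequality and Fubini's theorem provide signs for which
$g=\sum_{j=0}^J\pm c_jg_j$ satisfies $|g|\gtrsim\Theta$ on a set of measure
$\gtrsim1$. Regard $\mu$ and $f$ as measures on $\R^n$, and let
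\[
 K=\mu*g=\sum\nolimits_{s,j}H_{s,j},\qquad H_{s,j}=\pm c_j\,\mu_s*g_j .
\]
For $s\le L$ and $j\ge j_0$ we have $c_j\lesssim a_{s+j_0}$. So by
\eqref{eq:chirp}, condition \eqref{eq:Hsj} holds with
$w_{s,j}=c_j2^{-(s+j)n/2}$, uniformly in $M$ and $J$. As $K$ is smooth, the weak
type bound of Lemma~\ref{lem:transfer} extends to the measure $f$ by
mollification.

The integer translates of $g$ have disjoint supports. By \eqref{eq:claim}, the
function $K*f=(\mu*f)*g$ therefore has absolute value $\gtrsim M\Theta$ on a set
of measure $\gtrsim\#B\ge\|f\|_1$. Hence $M\Theta\lesssim1$. Letting
$J\to\infty$, we obtain
\[
 \sum\nolimits_{l\ge(M+1)2^{Mn}}a_l^2\lesssim M^{-2}
\]
for all large $M$. This implies \eqref{eq:tail}, and so \eqref{eq:W}. \qed

\bigskip
{\bf 7. Discussion.} 1. Multiplier theorems for matrix symbols begin with the
case of $\mathrm{SU}(2)$, treated in \cite{CW}. On general compact Lie groups the
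closest earlier results are those of \cite{RW13,RW15} and \cite{Fi}. They require
an order strictly above $n/2$. Corollary~\ref{cor}(b) is the analogue on $G$ of
the theorem of Calder\'on and Torchinsky \cite{CT}.

2. On $\R^n$ the critical order was studied by Baernstein and Sawyer \cite{BS}
and by Seeger \cite{Se88,Se89,Se90}; see also \cite{BRS}. In particular, Seeger
\cite{Se90} obtains $L^p$-boundedness when the rescaled dyadic pieces of the
symbol are bounded in the Besov space $B^{n\kappa}_{q,1}$, $q>1/\kappa$. In terms
of a modulus this is \eqref{eq:P} with the exponent $1$ in place of $p$, and for
the second modulus in \eqref{eq:examples} it asks for $\beta>1$ instead of
$\beta>1/p$. Seeger's condition allows the modulus to vary from one dyadic piece
to another, and in that respect it is not covered by Theorem~\ref{thm:Lp}.
Slav\'ikov\'a \cite{Sl} showed that the Sobolev condition of critical order is
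not sufficient. To our knowledge, the criteria \eqref{eq:W} and \eqref{eq:P} are
new even for the torus.

3. The use of $L^2$ estimates for the bad part of a Calder\'on--Zygmund
decomposition is due to C.~Fefferman \cite{Fe} and was developed by Christ
\cite{Ch88}. What is added in Section~4 is the splitting according to $\gamma$.
The atoms of Section~5 are those of Chang and R.~Fefferman \cite{CF}, and their
separation into short and long range terms follows \cite{Se90,HNS,BRS}. The
proof of Lemma~\ref{lem:tree} combines the heavy path decomposition of a tree
\cite{ST} with the inequality of von Bahr and Esseen \cite{vBE}.
Lemma~\ref{lem:transfer} is a transference argument in the tradition of de Leeuw
\cite{dL}.

4. The monotonicity of $r^{n/2}\omega(r)$ is used only in the converse part of
Theorem~\ref{thm:weak}, and we do not claim that \eqref{eq:W} is necessary
without it. We also do not treat the limiting classes $q=2$ in
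Theorem~\ref{thm:weak} and $q=1/\kappa$ in Theorem~\ref{thm:Lp}. For limiting
integrability on $\R^n$ see \cite{Se88,Se89,GS}.

\end{document}
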